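\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,bbm,enumerate}
\usepackage[linktocpage=true,colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\id}{\mathbbm{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
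\begin{document}

\title{Gauge fixing and generators of finite $W$-algebras in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Sole, Fedele and Valeri
that the Lax type operator $L(z)$ of a quantum finite $W$-algebra of $\mf{gl}_N$
is a quasideterminant of a matrix of Premet generators.
The generators are the entries of a Drinfeld--Sokolov normal form computed over $U(\mf{gl}_N)$,
and one argument covers all good gradings and all isotropic subspaces.
\end{abstract}

\maketitle
\tableofcontents
\pagestyle{plain}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:1}

The quantum finite $W$-algebra $W(\mf g,f)$ is a Hamiltonian reduction
of the enveloping algebra of a reductive Lie algebra $\mf g$ at a nilpotent element $f$.
It was studied by Kostant \cite{Ko78} for principal $f$,
by Lynch \cite{Ly79} in the even case, and by Premet \cite{Pre02} in general.
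Its definition involves a good grading $\Gamma$ of $\mf g$
and an isotropic subspace $\mf l\subset\mf g[\frac12]$.
These determine a left ideal $\mc I\subset U(\mf g)$ and a nilpotent subalgebra $\mf n\subset\mf g$, and
$$
W(\mf g,f)=\big(U(\mf g)/\mc I\big)^{\ad\mf n}\,.
$$
Different choices give isomorphic algebras,
by theorems of Gan and Ginzburg \cite{GG02} and of Brundan and Goodwin \cite{BG07}.
Premet showed that there are PBW generators indexed by a basis of the centralizer $\mf g^f$.

\medskip

For $\mf g=\mf{gl}_N$ there are two explicit constructions of elements of $W(\mf g,f)$.
Brundan and Kleshchev \cite{BK06,BK08} obtained generators, for even gradings, from shifted Yangians.
De Sole, Kac and Valeri \cite{DSKV18a,DSKV18b} introduced an $N\times N$ matrix $\Lambda$ over $U(\mf g)$,
see \eqref{eq:Lambda}, and proved that a corner quasideterminant of $z+\Lambda$
gives, modulo $\mc I$, a matrix $L(z)$ with coefficients in $W(\mf g,f)$.
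Guided by their formula for classical affine $W$-algebras \cite{DSKV16}, they conjectured that
\begin{equation}\label{eq:intro1}
L(z)=|W(z)|\,,
\end{equation}
where $W(z)$ is a polynomial matrix whose coefficients form a full set of Premet generators,
and the quasideterminant is taken at the largest Jordan blocks of $f$.

De Sole, Fedele and Valeri proved \eqref{eq:intro1} for every $\Gamma$ and $\mf l$
in \cite[Thm.~4.5]{DSFV20}, and theirs is the only earlier proof known to us.
They start from the right aligned pyramid, define $W(z)$ by adding one column at a time,
verify its invariance and Premet's conditions along this recursion,
and compare recursions for the two sides of \eqref{eq:intro1}.
They then carry the result to the other pyramids through the isomorphisms of \cite{GG02,BG07},
keeping track of the changing Kazhdan filtration.

\medskip

The proof given here rests on the single equation
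\begin{equation}\label{eq:intro2}
\Lambda X=X(F+Q)\quad\text{in }\ U(\mf g)\otimes\End\mb F^N\,.
\end{equation}
Here $F$ is the matrix of $f$, the unknown $X$ is unipotent,
and the unknown $Q$ takes values in a fixed complement $\mf s$ to $[f,\mf g]$.
There are four steps.
\begin{enumerate}[(1)]
\item
Equation \eqref{eq:intro2} has a unique solution (Lemma \ref{lem:gauge}).
\item
Commuting \eqref{eq:intro2} with $\mf n$ shows that the entries of $Q$
define elements of $W(\mf g,f)$ (Proposition \ref{prop:inv}).
\item
Uniqueness, applied to the symbol of \eqref{eq:intro2},
gives Premet's conditions (Proposition \ref{prop:premet}).
\item
Conjugation by $X$ preserves the corner quasideterminant,
and for a suitable $\mf s$ the matrix $F+Q$ is a block companion matrix of $W(z)$.
This gives \eqref{eq:intro1} (Section \ref{sec:6}).
\end{enumerate}
The only results we assume are the PBW theorem for $U(\mf g)$
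and the description of good gradings by pyramids.
In particular, the theorem of \cite{DSKV18a} that $L(z)$ has coefficients in $W(\mf g,f)$
is obtained along the way.

\medskip

Several ingredients come from earlier work.
Over a commutative ring, step (1) is the gauge fixing of Kostant \cite{Ko78}
and of Drinfeld and Sokolov \cite{DS85}; see also \cite{GG02}.
The use of companion matrices in step (4) goes back to \cite{DS85} for principal $f$,
and to \cite{DSKV16} for arbitrary $f$.
The invariance of corner quasideterminants under unitriangular matrices is standard \cite{GGRW05},
and Derkachov and Getta \cite{DG26} have applied it to rectangular $W$-algebras.
Other quantum Lax matrices were brought to companion form in \cite{CT06,GST17}.
Finally, step (2) also shows that the columns of $X$ give $\mf n$-invariant vectors
of $(U(\mf g)/\mc I)\otimes\mb F^N$.
Such vectors, and the action of the Casimir tensor on them,
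belong to the theory of translation functors of Brundan and Kleshchev \cite[Ch.~8]{BK08}, \cite{BK08b}.
Thus $X$ is a relative of Goodwin's lift matrices \cite{Go11};
explicit subregular vectors are in \cite{KL23}.
What we add is that the gauge fixing can be done over $U(\mf g)$ itself,
and that the invariance of $X$ and $Q$ then follows from one short induction.

\medskip

Sections \ref{sec:2} and \ref{sec:3} contain the definitions,
and Section \ref{sec:4} states the theorem.
Steps (1)--(3) are carried out in Section \ref{sec:5}, and step (4) in Section \ref{sec:6}.
In Section \ref{sec:7} we solve \eqref{eq:intro2} for the partition $2^p1^q$.
We work over a field $\mb F$ of characteristic $0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quantum finite \texorpdfstring{$W$}{W}-algebras}\label{sec:2}

\subsection{The algebra $W(\mf g,f)$}\label{sec:2.1}

Let $V=\mb F^N$ and $\mf g=\End V$, with the form $(a|b)=\tr(ab)$, and let $f\in\mf g$ be nilpotent.
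We fix a \emph{good grading} $\Gamma:\ \mf g=\bigoplus_{k\in\frac12\mb Z}\mf g[k]$.
This means that $f\in\mf g[-1]$ and that $\ad f:\mf g[k]\to\mf g[k-1]$
is injective for $k\geq\frac12$ and surjective for $k\leq\frac12$.
Such a grading comes from a grading of $V$ (see Section \ref{sec:3.1}).
Hence it respects the matrix product, and the trace form pairs $\mf g[k]$ with $\mf g[-k]$.

We also fix a subspace $\mf l\subset\mf g[\frac12]$, isotropic for $\omega(a,b)=(f|[a,b])$,
and write $\mf l^\omega$ for its $\omega$-orthogonal in $\mf g[\frac12]$. Put
$$
\mf m=\mf l\oplus\mf g[\geq1]\ \subset\ \mf n=\mf l^\omega\oplus\mf g[\geq1]\,,
\qquad
\mc I=U(\mf g)\Span\{b-(f|b)\}_{b\in\mf m}\,.
$$
By degrees and by the definition of $\mf l^\omega$,
\begin{equation}\label{eq:nm}
[\mf n,\mf m]\subset\mf m\,,\qquad (f|[\mf n,\mf m])=0\,.
\end{equation}
So $\ad\mf n$ preserves $\mc I$, that is, $\mc I$ is contained in
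$$
\mc N=\{u\in U(\mf g)\mid [a,u]\in\mc I\ \text{ for all }a\in\mf n\}\,.
$$
For $b\in\mf m$ and $u\in\mc N$ we have $(b-(f|b))u=u(b-(f|b))+[b,u]\in\mc I$. Hence
\begin{equation}\label{eq:IN}
\mc I\mc N\subset\mc I\,.
\end{equation}
By \eqref{eq:IN} and the Leibniz rule, $\mc N$ is a subalgebra of $U(\mf g)$,
and $\mc I$ is a two-sided ideal of $\mc N$.

\begin{definition}
The \emph{quantum finite $W$-algebra} attached to $f,\Gamma,\mf l$ is
$W(\mf g,f)=(U(\mf g)/\mc I)^{\ad\mf n}=\mc N/\mc I$.
The class of $u\in U(\mf g)$ modulo $\mc I$ is written $u\bar1$.
\end{definition}

\subsection{Kazhdan filtration}

Give $\mf g[k]$ the weight $1-k$, and let $F_\Delta U(\mf g)$ be spanned by the products
of homogeneous elements of $\mf g$ of total weight at most $\Delta$.
This is an algebra filtration with $\gr U(\mf g)=S(\mf g)$.
We write $\gr_\Delta:F_\Delta U(\mf g)\to S(\mf g)$ for the symbol map,
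and $F_\Delta W(\mf g,f)$ for the image of $\mc N\cap F_\Delta U(\mf g)$.
By the PBW theorem, the ideal $\gr\mc I$ is generated by the elements $b-(f|b)$, $b\in\mf m$.

\subsection{Premet maps}

Let $\mf s$ be a graded complement to $[f,\mf g]$ in $\mf g$.
Since $\Gamma$ is good, $\mf s\subset\mf g[\geq0]$, and for every $k\geq-\frac12$ we have a bijection
\begin{equation}\label{eq:bij}
\mf s[k]\oplus\mf g[k+1]\stackrel{\sim}{\longrightarrow}\mf g[k]\,,
\qquad (s,x)\mapsto s-[f,x]\,.
\end{equation}
Taking orthogonals for the trace form gives $\mf g=\mf g^f\oplus\mf s^\perp$, with $\mf m\subset\mf s^\perp$.
Let $\pi^f$ be the projection onto $\mf g^f$ along $\mf s^\perp$,
and define an algebra homomorphism
$$
\eta^f:S(\mf g)\to S(\mf g^f)\,,\qquad \eta^f(a)=\pi^f(a)+(f|a)\quad(a\in\mf g)\,.
$$
It vanishes on $\gr\mc I$, so $\eta^f(\gr_\Delta(u\bar1)):=\eta^f(\gr_\Delta u)$
is well defined for $u\in F_\Delta U(\mf g)$.

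\begin{definition}[{\cite[Def.~2.3]{DSFV20}}]\label{def:premet}
An injective linear map $w:\mf g^f\to W(\mf g,f)$ is a \emph{Premet map} for $\mf s$
if, for all $\Delta$ and all $a\in\mf g^f[1-\Delta]$,
$$
\text{(i)}\ \ w(a)\in F_\Delta W(\mf g,f)\,,\qquad\qquad
\text{(ii)}\ \ \eta^f(\gr_\Delta w(a))=a\,.
$$
\end{definition}

The name refers to Premet's theorem that such a map sends a homogeneous basis of $\mf g^f$
to PBW generators of $W(\mf g,f)$, see \cite[Thm.~4.6]{Pre02} and \cite[Thm.~2.2]{DSFV20}.
We do not use that theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pyramids, bases and matrices}\label{sec:3}

\subsection{Pyramids}\label{sec:3.1}

Let $q_1\geq\dots\geq q_r$ be the sizes of the Jordan blocks of $f$,
and let $r_1$ be the number of blocks of size $q_1$.
By \cite{EK05}, the grading $\Gamma$ is given by a pyramid, in the following sense.
It is induced by a grading of $V$ for which there is a homogeneous basis
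$$
v_{i,h}\quad(1\leq i\leq r,\ 0\leq h<q_i)\,,\qquad fv_{i,h}=v_{i,h+1}\,,\quad v_{i,q_i}:=0\,,
$$
and the ends $v_i^+=v_{i,0}$, $v_i^-=v_{i,q_i-1}$ of the rows satisfy
$$
\deg v_i^-\leq\deg v_j^-\leq\deg v_j^+\leq\deg v_i^+\qquad\text{whenever }q_i\geq q_j\,.
$$
Put
$$
V_\pm=\Span\{v_i^\pm\}_{i\leq r}\,,\qquad V_\pm^d=\Span\{v_i^\pm\}_{i\leq r_1}\,.
$$
If $V'\subset V$ is spanned by basis vectors, $\id_{V'}$ denotes the inclusion of $V'$
when written on the right of an operator, and the coordinate projection onto $V'$ when written on the left.
Since $V_+^d$ lies in the top degree of $V$, and $V_-^d$ in the bottom degree,
\begin{equation}\label{eq:corner}
C\,\id_{V_+^d}=0\,,\quad \id_{V_-^d}\,C=0
\qquad\text{for all }C\in(\End V)[>0]\,.
\end{equation}

\subsection{The centralizer and the companion slice}\label{sec:3.2}

An endomorphism commuting with $f$ amounts to a choice, for each $i$,
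of the image of $v_i^+$ in $\Ker f^{q_i}$.
Therefore $\mf g^f$ has the basis
$$
f_{ij;\ell}\qquad(1\leq i,j\leq r,\ \ 0\leq\ell<\min\{q_i,q_j\})\,,
$$
where $f_{ij;\ell}$ maps $v_{i,h}\mapsto v_{j,q_j-1-\ell+h}$ for $0\leq h\leq\ell$
and kills the other basis vectors.
For the same triples, let $S^{ij;\ell}$ be the elementary matrix $v_j^-\mapsto v_{i,\ell}$.
For any $a\in\mf g$, the number $(S^{ij;\ell}|a)$ is the coefficient of $v_j^-$ in $av_{i,\ell}$. So
\begin{equation}\label{eq:dual}
(S^{ij;\ell}|f_{i'j';\ell'})=\delta_{ii'}\delta_{jj'}\delta_{\ell\ell'}\,.
\end{equation}
As $[f,\mf g]=(\mf g^f)^\perp$, it follows that
\begin{equation}\label{eq:slice}
\mf s=\Span\{S^{ij;\ell}\}
\end{equation}
is a graded complement to $[f,\mf g]$.

\subsection{The matrix $W(z)$}

To a linear map $w:\mf g^f\to W(\mf g,f)$ we attach the operator
$W(z)\in W(\mf g,f)[z]\otimes\Hom(V_-,V_+)$
whose matrix in the bases $\{v_j^-\}$ and $\{v_i^+\}$ is
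\begin{equation}\label{eq:W}
W_{ij}(z)=-(-z)^{q_i}\delta_{ij}+\sum_{\ell=0}^{\min\{q_i,q_j\}-1}(-z)^\ell\,w(f_{ij;\ell})\,.
\end{equation}

\begin{remark}
These are the objects of \cite{DSFV20}, written in coordinates.
In the notation of that paper, $f_{ij;\ell}=\phi_\ell(u)$,
where $u$ is the elementary matrix $v_i^+\mapsto v_j^-$,
so \eqref{eq:W} is the matrix of \cite[Sec.~3.8]{DSFV20}.
The space $\mf s^\perp$ is spanned by the elementary matrices with image outside $V_-$
and by the elementary matrices $v_{i,\ell}\mapsto v_j^-$ with $\ell\geq q_j$.
It is thus the space $U^\perp$ used in \cite[Secs.~7.3 and 9.6]{DSFV20}.
\end{remark}

\subsection{The matrix $\Lambda$}\label{sec:3.4}

We compute in the algebra $U(\mf g)\otimes\End V$, with the convention of \cite{DSFV20}:
for $a\in\mf g$, the lowercase letter $a$ stands for $a\otimes1$,
and the uppercase letter $A$ for $1\otimes a$.
For any algebra $R$ and any $T\in R\otimes\End V$,
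we write $T_k$ for the component of $T$ in $R\otimes(\End V)[k]$,
and $(T|a)\in R$ for the pairing of the second factor with $a\in\mf g$.
The word \emph{degree} will always refer to the second factor.

Let $\mf p$ be any graded complement to $\mf m$ in $\mf g$,
and let $\pi_{\mf m}$ be the projection onto $\mf m$ along $\mf p$.
Choose homogeneous bases $\{u_\alpha\}_{\alpha\in I_{\mf m}}$ of $\mf m$
and $\{u_\alpha\}_{\alpha\in I_{\mf p}}$ of $\mf p$.
Let $\{u^\alpha\}_{\alpha\in I}$, where $I=I_{\mf m}\sqcup I_{\mf p}$, be the dual basis of $\mf g$. Put
\begin{equation}\label{eq:Lambda}
\Lambda=F+E_{\mf p}+D_{\mf m}\,,\qquad
E_{\mf p}=\sum_{\alpha\in I_{\mf p}}u_\alpha U^\alpha\,,\qquad
D_{\mf m}=-\sum_{\alpha\in I_{\mf m}}U^\alpha U_\alpha\,.
\end{equation}
The matrix $D_{\mf m}$ has degree $0$. Since $\mf p\subset\mf g[\leq\frac12]$,
\begin{equation}\label{eq:p}
(f|u_\alpha)=0\quad\text{and}\quad\deg U^\alpha\geq-\tfrac12\qquad\text{for }\alpha\in I_{\mf p}\,.
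\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The operator \texorpdfstring{$L(z)$}{L(z)} and the main theorem}\label{sec:4}

Let $R$ be a unital associative algebra,
and let $T$ be an element of $R((z^{-1}))\otimes\End V$ or of $R((z^{-1}))\otimes\Hom(V_-,V_+)$.
Its \emph{generalized quasideterminant} is
$$
|T|_{V_-^d,V_+^d}=\big(\id_{V_-^d}\,T^{-1}\,\id_{V_+^d}\big)^{-1}
\in R((z^{-1}))\otimes\Hom(V_-^d,V_+^d)\,,
$$
when both inverses exist.
The Lax type operator of \cite{DSKV18a,DSFV20} is
\begin{equation}\label{eq:L}
L(z)=|z+\Lambda|_{V_-^d,V_+^d}\,\bar1\,.
\end{equation}
The following is \cite[Thm.~4.5]{DSFV20}, together with the existence statements it presupposes.

\begin{theorem}\label{thm:main}
Let $f\in\mf{gl}_N$ be nilpotent, let $\Gamma$ be any good grading for $f$,
and let $\mf l\subset\mf g[\frac12]$ be any isotropic subspace.
Then the quasideterminant in \eqref{eq:L} exists.
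Moreover, there is a Premet map $w:\mf g^f\to W(\mf g,f)$ for the complement \eqref{eq:slice}
such that the quasideterminant of the matrix \eqref{eq:W} exists and
\begin{equation}\label{eq:main}
L(z)=|W(z)|_{V_-^d,V_+^d}\,.
\end{equation}
In particular, $L(z)$ has coefficients in $W(\mf g,f)$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The normal form of \texorpdfstring{$\Lambda$}{Lambda} and the Premet map}\label{sec:5}

In this section $\mf s$ may be any graded complement to $[f,\mf g]$.

\subsection{Gauge fixing}

\begin{lemma}\label{lem:gauge}
Let $R$ be a unital associative algebra and let $P\in R\otimes(\End V)[\geq-\frac12]$.
There are unique $X\in1+R\otimes(\End V)[>0]$ and $Q\in R\otimes\mf s$ such that
$$
(F+P)X=X(F+Q)\,.
$$
\end{lemma}

\begin{proof}
In degrees at most $-1$ both sides reduce to $F$.
In degree $k\geq-\frac12$ the equation reads
\begin{equation}\label{eq:rec}
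Q_k-[F,X_{k+1}]=\sum_{0\leq j\leq k+\frac12}P_{k-j}X_j-\sum_{0<j\leq k}X_jQ_{k-j}\,,
\end{equation}
where $j$ runs over $\frac12\mb Z$ and $X_0=1$.
The right side involves only the $X_j$ with $j<k+1$ and the $Q_j$ with $j<k$.
By \eqref{eq:bij}, tensored with $R$,
these equations determine the pairs $(Q_k,X_{k+1})$ one after another.
\end{proof}

By \eqref{eq:p}, the lemma applies to $R=U(\mf g)$ and $P=E_{\mf p}+D_{\mf m}$.
From now on $(X,Q)$ denotes the resulting solution of
\begin{equation}\label{eq:gauge}
\Lambda X=X(F+Q)\,.
\end{equation}

\subsection{Invariance}

For $b\in\mf m$ put $\theta(b)=b+B-(f|b)\in U(\mf g)\otimes\End V$.

\begin{lemma}\label{lem:comm}
For every $a\in\mf n$,
$$
[a+A,\Lambda]=\sum_{\alpha\in I_{\mf p}}U^\alpha\,\theta\big(\pi_{\mf m}[a,u_\alpha]\big)\,.
$$
\end{lemma}

\begin{proof}
Let $E=\sum_{\alpha\in I}u_\alpha U^\alpha$.
By \eqref{eq:p} we have $F=\sum_{\alpha\in I_{\mf m}}(f|u_\alpha)U^\alpha$,
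so \eqref{eq:Lambda} can be rewritten as
\begin{equation}\label{eq:Lambda2}
\Lambda=E-\sum_{\alpha\in I_{\mf m}}U^\alpha\theta(u_\alpha)\,.
\end{equation}
The invariance of the trace form gives
\begin{equation}\label{eq:casimir}
\sum_{\alpha\in I}\big(u_\alpha\otimes[A,U^\alpha]+[a,u_\alpha]\otimes U^\alpha\big)=0
\quad\text{in }\ \mf g\otimes\End V\,,
\end{equation}
that is, $[a+A,E]=0$.
By \eqref{eq:nm}, $[a+A,\theta(b)]=\theta([a,b])$ for $b\in\mf m$. Hence
$$
[a+A,\Lambda]=-\sum_{\alpha\in I_{\mf m}}
\Big([A,U^\alpha]\,\theta(u_\alpha)+U^\alpha\,\theta([a,u_\alpha])\Big)\,.
$$
Applying the linear map $u\otimes C\mapsto C\,\theta(\pi_{\mf m}u)$ to \eqref{eq:casimir}
shows that the right side equals $\sum_{\alpha\in I_{\mf p}}U^\alpha\theta(\pi_{\mf m}[a,u_\alpha])$.
\end{proof}

\begin{proposition}\label{prop:inv}
We have $Q\in\mc N\otimes\mf s$.
\end{proposition}

\begin{proof}
Write $\equiv$ for congruence modulo $\mc I\otimes\End V$.
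Congruences can be read degree by degree and multiplied on the left by any element.
By \eqref{eq:IN}, they can also be multiplied on the right by elements of $\mc N\otimes\End V$.

For $a\in\mf n$ put
$$
Y(a)=(a+A)X-Xa=[a,X]+AX\,.
$$
For $b\in\mf m$ we have $\theta(b)X=Y(b)+X(b-(f|b))\equiv Y(b)$.
Applying the map $T\mapsto(a+A)T-Ta$ to both sides of \eqref{eq:gauge}, we get
$$
\Lambda Y(a)+[a+A,\Lambda]X=Y(a)(F+Q)+X[a,Q]\,.
$$
By Lemma \ref{lem:comm}, this gives
\begin{equation}\label{eq:lin}
\Lambda Y(a)+\sum_{\alpha\in I_{\mf p}}U^\alpha\,Y\big(\pi_{\mf m}[a,u_\alpha]\big)
\equiv Y(a)(F+Q)+X[a,Q]\,.
\end{equation}

We prove, by induction on $k\in\frac12\mb Z$, that
\begin{equation}\label{eq:ind}
Y(a)_{k+1}\equiv0\quad\text{and}\quad[a,Q_k]\equiv0\qquad\text{for all }a\in\mf n\,.
\end{equation}
This holds for $k\leq-1$, since $Y(a)$ has components only in positive degrees,
and $Q$ only in non-negative degrees.
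Let $k\geq-\frac12$, and assume \eqref{eq:ind} for all smaller indices.
Thus $Y(a')_j\equiv0$ for all $a'\in\mf n$ and $j\leq k+\frac12$,
and $Q_j\in\mc N\otimes\mf s$ for $j<k$.

Take the component of degree $k$ in \eqref{eq:lin}.
By \eqref{eq:p}, the matrices $\Lambda-F$ and $U^\alpha$, $\alpha\in I_{\mf p}$,
have components only in degrees $\geq-\frac12$.
Since $\mf m\subset\mf n$, the left side is therefore congruent to $F\,Y(a)_{k+1}$.
The right side is
$$
Y(a)_{k+1}F+[a,Q_k]+\sum_{0<j\leq k}\Big(Y(a)_j\,Q_{k-j}+X_j\,[a,Q_{k-j}]\Big)\,.
$$
Every term of the sum is congruent to $0$,
because $Y(a)_j\equiv0$ and $Q_{k-j}\in\mc N\otimes\mf s$.
We are left with
$$
[a,Q_k]-[F,Y(a)_{k+1}]\equiv0\,.
$$
Here $[a,Q_k]\in U(\mf g)\otimes\mf s[k]$.
So the injectivity of \eqref{eq:bij}, tensored with $U(\mf g)/\mc I$, yields \eqref{eq:ind}.
\end{proof}

\subsection{Premet's conditions}

\begin{proposition}\label{prop:premet}
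The map $w:\mf g^f\to W(\mf g,f)$ given by $w(a)=(Q|a)\bar1$ is a Premet map for $\mf s$.
\end{proposition}

\begin{proof}
The values of $w$ lie in $W(\mf g,f)$ by Proposition \ref{prop:inv}. Put
$$
\mc A_d=\bigoplus_kF_{k+d}U(\mf g)\otimes(\End V)[k]\,,
$$
and let $\sigma_d:\mc A_d\to S(\mf g^f)\otimes\End V$ act on the $k$-th summand
as $(\eta^f\circ\gr_{k+d})\otimes1$.
For $T\in\mc A_d$ and $T'\in\mc A_{d'}$ we have $TT'\in\mc A_{d+d'}$
and $\sigma_{d+d'}(TT')=\sigma_d(T)\sigma_{d'}(T')$.

The matrices $F$ and $E_{\mf p}$ lie in $\mc A_1$, while $D_{\mf m}\in\mc A_0\subset\Ker\sigma_1$.
By induction on $k$, the right side of \eqref{eq:rec} has entries in $F_{k+1}U(\mf g)$,
and hence so do $Q_k$ and $X_{k+1}$.
Thus $X\in\mc A_0$ and $Q\in\mc A_1$.

Since $(f|\mf p)=0$ and $\pi^f(\mf m)=0$, we have
$$
\sigma_1(\Lambda)=F+Z\,,\qquad\text{where }\ Z=\sum_{\alpha\in I}\pi^f(u_\alpha)U^\alpha\,.
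$$
For $a\in\mf g$ we have $(Z|a)=\pi^f(a)$.
This vanishes on $\mf s^\perp$, so $Z\in S(\mf g^f)\otimes\mf s$.
Applying $\sigma_1$ to \eqref{eq:gauge} gives
$$
(F+Z)\,\sigma_0(X)=\sigma_0(X)\,(F+\sigma_1(Q))\,.
$$
So both $(\sigma_0(X),\sigma_1(Q))$ and $(1,Z)$ solve the problem of Lemma \ref{lem:gauge}
for $R=S(\mf g^f)$ and $P=Z$.
By uniqueness, $\sigma_1(Q)=Z$.

Now let $a\in\mf g^f[1-\Delta]$. Then
$$
(Q|a)=(Q_{\Delta-1}|a)\in F_\Delta U(\mf g)\,,\qquad
\eta^f\big(\gr_\Delta(Q|a)\big)=(Z|a)=a\,.
$$
These are conditions (i) and (ii) of Definition \ref{def:premet}.
They imply injectivity: if $a\neq0$ and $\Delta$ is the largest weight occurring in $a$,
then $\eta^f(\gr_\Delta w(a))$ is the component of $a$ of weight $\Delta$, which is not zero.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:main}}\label{sec:6}

Let $\mf s$ be the complement \eqref{eq:slice},
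and let $w$ be the Premet map of Proposition \ref{prop:premet}.
By Proposition \ref{prop:inv} and \eqref{eq:dual},
$$
Q=\sum_{i,j,\ell}\widetilde w_{ij;\ell}\,S^{ij;\ell}\,,\qquad
\text{with }\ \widetilde w_{ij;\ell}\in\mc N\ \text{ and }\ \widetilde w_{ij;\ell}\bar1=w(f_{ij;\ell})\,.
$$
Define $\widetilde W(z)\in\mc N[z]\otimes\Hom(V_-,V_+)$ by formula \eqref{eq:W},
with $\widetilde w_{ij;\ell}$ in place of $w(f_{ij;\ell})$.

\subsection{The quasideterminant of $\widetilde W(z)$ exists}

Let $C(z)=\diag\big(-(-z)^{q_i}\big)_{i=1}^r$.
In row $i$ of \eqref{eq:W}, the sum over $\ell$ contains only powers of $z$ below $q_i$.
Hence $\widetilde W(z)=C(z)(1+O(z^{-1}))$,
where $O(z^{-1})$ stands for a matrix over $z^{-1}\mc N[[z^{-1}]]$.
By geometric expansion, $\widetilde W(z)$ is invertible, and
$$
\widetilde W(z)^{-1}=(1+O(z^{-1}))\,C(z)^{-1}\,.
$$
The upper left $r_1\times r_1$ block of this matrix is $-(-z)^{-q_1}(1+O(z^{-1}))$,
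which is again invertible.
So $|\widetilde W(z)|_{V_-^d,V_+^d}$ exists over $\mc N((z^{-1}))$.
Since $\mc N\to W(\mf g,f)$ is an algebra homomorphism,
the quasideterminant of $W(z)$ exists too, and
\begin{equation}\label{eq:descend}
|\widetilde W(z)|_{V_-^d,V_+^d}\,\bar1=|W(z)|_{V_-^d,V_+^d}\,.
\end{equation}

\subsection{The resolvent of the companion matrix}

Define $\Pi(z)\in\Hom(V,V_+)[z]$ by $\Pi(z)v_{i,h}=(-z)^hv_i^+$.
If $h<q_j-1$, then $Qv_{j,h}=0$, and so
$$
\Pi(z)(z+F+Q)v_{j,h}=\big(z(-z)^h+(-z)^{h+1}\big)v_j^+=0\,.
$$
On the remaining basis vectors,
$$
\Pi(z)(z+F+Q)v_j^-=-(-z)^{q_j}v_j^++\sum_{i,\ell}(-z)^\ell\,\widetilde w_{ij;\ell}\,v_i^+
=\widetilde W(z)v_j^-\,.
$$
Thus $\Pi(z)(z+F+Q)$ is the projection onto $V_-$ followed by $\widetilde W(z)$.
The matrix $z+F+Q$ is invertible by geometric expansion, and $\Pi(z)$ is the identity on $V_+$.
Multiplying by $\widetilde W(z)^{-1}$ on the left, and by $(z+F+Q)^{-1}\id_{V_+}$ on the right, we obtain
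\begin{equation}\label{eq:resolvent}
\widetilde W(z)^{-1}=\id_{V_-}(z+F+Q)^{-1}\id_{V_+}\,.
\end{equation}

\subsection{Conclusion}

The matrix $X$ is unipotent, and \eqref{eq:gauge} gives
$$
(z+\Lambda)^{-1}=X(z+F+Q)^{-1}X^{-1}\,.
$$
Both $X-1$ and $X^{-1}-1$ have components only in positive degrees.
By \eqref{eq:corner} and \eqref{eq:resolvent},
$$
\id_{V_-^d}(z+\Lambda)^{-1}\id_{V_+^d}
=\id_{V_-^d}(z+F+Q)^{-1}\id_{V_+^d}
=\id_{V_-^d}\widetilde W(z)^{-1}\id_{V_+^d}\,.
$$
Hence $|z+\Lambda|_{V_-^d,V_+^d}$ exists and equals $|\widetilde W(z)|_{V_-^d,V_+^d}$.
Together with \eqref{eq:L} and \eqref{eq:descend}, this proves \eqref{eq:main}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An example}\label{sec:7}

Consider the partition $2^p1^q$ with $p\geq1$, and any $\Gamma$ and $\mf l$.
Let $V^u$ be spanned by the rows of length $1$.
We write matrices in blocks with respect to $V=V_+^d\oplus V^u\oplus V_-^d$. Then
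$$
\Lambda=\begin{pmatrix}a_{11}&a_{12}&a_{13}\\a_{21}&a_{22}&a_{23}\\1&a_{32}&a_{33}\end{pmatrix},
$$
with $a_{32}=0$ for the right aligned pyramid and $a_{21}=0$ for the left aligned one.
The solution of \eqref{eq:gauge} is
$$
X=\begin{pmatrix}1&-a_{32}&a_{11}\\0&1&a_{21}\\0&0&1\end{pmatrix},
\qquad
F+Q=\begin{pmatrix}0&b_{12}&b_{13}\\0&b_{22}&b_{23}\\1&0&b_{33}\end{pmatrix},
$$
where
\begin{gather*}
b_{22}=a_{22}-a_{21}a_{32}\,,\qquad b_{33}=a_{11}+a_{33}+a_{32}a_{21}\,,\\
b_{12}=a_{12}-a_{11}a_{32}+a_{32}b_{22}\,,\qquad b_{23}=a_{23}+b_{22}a_{21}-a_{21}a_{33}\,,\\
b_{13}=a_{13}+a_{12}a_{21}-a_{11}(a_{33}+a_{32}a_{21})+a_{32}b_{23}\,.
\end{gather*}
Therefore
\begin{gather*}
W(z)=\begin{pmatrix}-z^2-zb_{33}+b_{13}&b_{12}\\b_{23}&z+b_{22}\end{pmatrix}\bar1\,,\\
L(z)=\big(-z^2-zb_{33}+b_{13}-b_{12}(z+b_{22})^{-1}b_{23}\big)\bar1\,.
\end{gather*}
For the right aligned pyramid, these are the generators found in \cite[Sec.~10]{DSFV20}.

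\begin{remark}
Although Section \ref{sec:5} applies to every $\mf s$,
the complement in Theorem \ref{thm:main} cannot be arbitrary.
Take $p=1$ and $q=0$, so that $\mf g=\mf{gl}_2$ and $f=e_{21}$.
Then \eqref{eq:main} forces $w(f)=(e_{21}-e_{11}(e_{22}-1))\bar1$.
For the Slodowy complement $\mf s=\Span\{e_{11}+e_{22},e_{12}\}$ this gives
$\eta^f(\gr_2w(f))=f-\frac14(e_{11}+e_{22})^2$, so condition (ii) fails.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{DSKV18b}

\bibitem[BG07]{BG07}
J. Brundan, S. M. Goodwin,
\emph{Good grading polytopes},
Proc. London Math. Soc. \textbf{94} (2007), 155--180.

\bibitem[BK06]{BK06}
J. Brundan, A. Kleshchev,
\emph{Shifted Yangians and finite $W$-algebras},
Adv. Math. \textbf{200} (2006), 136--195.

\bibitem[BK08]{BK08}
J. Brundan, A. Kleshchev,
\emph{Representations of shifted Yangians and finite $W$-algebras},
Mem. Amer. Math. Soc. \textbf{196} (2008), no.~918.

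\bibitem[BK08b]{BK08b}
J. Brundan, A. Kleshchev,
\emph{Schur--Weyl duality for higher levels},
Selecta Math. \textbf{14} (2008), 1--57.

\bibitem[CT06]{CT06}
A. Chervov, D. Talalaev,
\emph{KZ equation, $G$-opers, quantum Drinfeld--Sokolov reduction and quantum Cayley--Hamilton identity},
arXiv:hep-th/0607250.

\bibitem[DG26]{DG26}
S. Derkachov, D. Getta,
\emph{Quasideterminants and differential realizations of $W$-algebras},
arXiv:2610.31794.

\bibitem[DSFV20]{DSFV20}
A. De Sole, L. Fedele, D. Valeri,
\emph{Generators of the quantum finite $W$-algebras in type $A$},
J. Algebra Appl. \textbf{19} (2020), 2050175.
Numbering refers to arXiv:1806.03233.

\bibitem[DSKV16]{DSKV16}
A. De Sole, V. G. Kac, D. Valeri,
\emph{Classical affine $W$-algebras for $\mf{gl}_N$ and associated integrable Hamiltonian hierarchies},
Comm. Math. Phys. \textbf{348} (2016), 265--319.

\bibitem[DSKV18a]{DSKV18a}
A. De Sole, V. G. Kac, D. Valeri,
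\emph{Finite $W$-algebras for $\mf{gl}_N$},
Adv. Math. \textbf{327} (2018), 173--224.

\bibitem[DSKV18b]{DSKV18b}
A. De Sole, V. G. Kac, D. Valeri,
\emph{A Lax type operator for quantum finite $W$-algebras},
Selecta Math. \textbf{24} (2018), 4617--4657.

\bibitem[DS85]{DS85}
V. G. Drinfeld, V. V. Sokolov,
\emph{Lie algebras and equations of Korteweg--de Vries type},
J. Soviet Math. \textbf{30} (1985), 1975--2036.

\bibitem[EK05]{EK05}
A. G. Elashvili, V. G. Kac,
\emph{Classification of good gradings of simple Lie algebras},
in: Lie groups and invariant theory, Amer. Math. Soc. Transl. Ser. 2, \textbf{213} (2005), 85--104.

\bibitem[GG02]{GG02}
W. L. Gan, V. Ginzburg,
\emph{Quantization of Slodowy slices},
Int. Math. Res. Not. (2002), no.~5, 243--255.

\bibitem[GGRW05]{GGRW05}
I. Gelfand, S. Gelfand, V. Retakh, R. L. Wilson,
\emph{Quasideterminants},
Adv. Math. \textbf{193} (2005), 56--141.

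\bibitem[Go11]{Go11}
S. M. Goodwin,
\emph{Translation for finite $W$-algebras},
Represent. Theory \textbf{15} (2011), 307--346.

\bibitem[GST17]{GST17}
D. Gurevich, P. Saponov, D. Talalaev,
\emph{Drinfeld--Sokolov reduction in quantum algebras},
arXiv:1710.01806.

\bibitem[KL23]{KL23}
A. Kalmykov, B. Li,
\emph{Intertwining operators between subregular Whittaker modules for $\mf{gl}_N$ and non-standard quantizations},
arXiv:2310.19040.

\bibitem[Ko78]{Ko78}
B. Kostant,
\emph{On Whittaker vectors and representation theory},
Invent. Math. \textbf{48} (1978), 101--184.

\bibitem[Ly79]{Ly79}
T. E. Lynch,
\emph{Generalized Whittaker vectors and representation theory},
Ph.D. thesis, MIT, 1979.

\bibitem[Pre02]{Pre02}
A. Premet,
\emph{Special transverse slices and their enveloping algebras},
Adv. Math. \textbf{170} (2002), 1--55.

\end{thebibliography}

\end{document}
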